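\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{lemma}[Teo]{Lemma}
\newtheorem{prop}[Teo]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[Teo]{Remark}

\title{A monotone quantity and the absence of $T_N'$ configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Lellis, De Philippis, Kirchheim and Tione proved that the differential inclusion describing the stationary points of a strictly polyconvex energy contains no $T_N'$ configuration. We give a self-contained proof of less than a page. It exhibits one explicit function which would have to decrease around the closed polygon of such a configuration. The argument covers all dimensions and degenerate configurations, and it requires only strict rank-one convexity of the integrand.
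\end{abstract}

\maketitle

\section{Introduction}

Fix an open set $\Omega\subset\R^m$ and an integrand $f\in C^1(\R^{n\times m})$, and associate with each Lipschitz map $u:\Omega\to\R^n$ the energy
\[
\mathbb{E}(u):=\int_\Omega f(Du)\,dx\,.
\]
The integrand is \emph{strictly polyconvex} if $f=g\circ\Phi$, where $g$ is strictly convex and $\Phi(X)$ lists all the minors of $X$, the entries included. It is \emph{strictly rank-one convex} if $s\mapsto f(X+sC)$ is strictly convex for every $X$ and every $C$ of rank one. The map $u$ is \emph{stationary} if it is critical for both outer and inner variations, that is, if it is a weak solution of
\begin{equation}\label{e:EL}
\dv Df(Du)=0\,,\qquad \dv\big(Du^TDf(Du)-f(Du)\id\big)=0\,.
\end{equation}

Under suitable ellipticity and growth assumptions, minimizers of $\mathbb{E}$ are regular outside a closed null set, by a theorem of L.~C.~Evans \cite{Ev}. Solutions of the first equation in \eqref{e:EL} alone may instead be nowhere $C^1$. This was shown by S.~M\"uller and V.~\v{S}ver\'ak \cite{MS} for quasiconvex integrands, and by L.~Sz\'ekelyhidi \cite{Sz1} for polyconvex ones. Both constructions start from a finite arrangement of matrices called a $T_N$ configuration. Stationary points are much less understood; see \cite{GT} for a recent account.

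\medskip

In \cite{DDKT}, C.~De Lellis, G.~De Philippis, B.~Kirchheim and R.~Tione recast \eqref{e:EL} as a differential inclusion into a set $K_f$, and introduced the corresponding notion of $T_N'$ configuration. Both are defined in Section \ref{s:def}. Their main result is the polyconvex case of the following statement.

\begin{Teo}\label{t:main}
Let $f\in C^1(\R^{n\times m})$ be strictly polyconvex or, more generally, strictly rank-one convex. Then no subset $\{A_1,\dots,A_N\}$ of $K_f$ induces a $T_N'$ configuration.
\end{Teo}

The points of $K_f$ are triples of matrices $(X,Y,Z)$, and our proof rests on the function
\[
H(X,Y,Z):=f(X)+\max\big\{\operatorname{Re}\lambda:\ \lambda \text{ is an eigenvalue of } Z-X^TY\big\}\,.
\]
There are two steps.

\medskip

\noindent (a) $H$ is nondecreasing along every half-line which leaves $K_f$ in a direction of the wave cone. It is strictly increasing unless $X$ is constant on the half-line.

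\medskip

\noindent (b) Each side of the polygon of a $T_N'$ configuration lies on such a half-line and points back towards $K_f$. Since the polygon closes, $X$ must be constant and the configuration collapses to a point.

\begin{rem}[Earlier proofs]
The proof in \cite{DDKT} extends Sz\'ekelyhidi's algebraic description of $T_N$ configurations \cite{Sz2} to minors of every order, and uses the resulting weights to average the polyconvexity inequalities. It then normalizes the configuration and evaluates weighted sums of the products $X_j^TY_j$. A second proof, which allows graphs with multiplicity, is due to J.~Hirsch and R.~Tione \cite{HT}. It relies on the same weights and identities for minors. The proof below needs none of these ingredients, and its only computation involves one side of the polygon at a time.

Some of its ideas are borrowed. Testing the relation $Z=X^TY-f(X)\id$ on the direction of the wave, so as to obtain a triangular matrix, comes from the last step of \cite[Section 5]{DDKT}. See also the corresponding step of \cite{HT}. In particular, no novelty is claimed for the appearance of eigenvalues in this problem. The invariance of the spectrum used in Lemma \ref{l:spectrum} is a special case of A.~Brauer's theorem on rank-one perturbations \cite{Br}. Passing an inequality around the polygon is the standard way to place the vertices of a $T_N$ configuration in a rank-one convex hull, cf.\ \cite{MS,Sz2}. What is added here is the function $H$ and its monotonicity. None of the cited results is used in the proof.
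\end{rem}

Section \ref{s:def} contains the definitions and Section \ref{s:proof} the proof of Theorem \ref{t:main}. Section \ref{s:mult}, which is not needed for the theorem, applies the same function to the setting of \cite{HT}.

\section{Inclusion sets, the wave cone and $T_N'$ configurations}\label{s:def}

We write the elements of $\R^{(2n+m)\times m}$ as triples $(X,Y,Z)$, with $X,Y\in\R^{n\times m}$ and $Z\in\R^{m\times m}$. We also set $\langle X,Y\rangle:=\tr(X^TY)$ and $v\otimes\xi:=v\xi^T$. The next two definitions are those of \cite[Section 2]{DDKT}.

\begin{Def}
The \emph{inclusion set} of $f$ and the \emph{wave cone} are
\begin{align*}
K_f&:=\big\{\big(X,\ Df(X),\ X^TDf(X)-f(X)\id\big):\ X\in\R^{n\times m}\big\}\,,\\
\Lambda_{dc}&:=\big\{(v\otimes\xi,\,D,\,E):\ v\in\R^n,\ \xi\in\mathbb{S}^{m-1},\ D\xi=0,\ E\xi=0\big\}\,.
\end{align*}
\end{Def}

\begin{Def}\label{d:TN}
Let $N\ge2$. Distinct triples $A_i=(X_i,Y_i,Z_i)$, $1\le i\le N$, \emph{induce a $T_N'$ configuration} if there are a triple $W_1=(P,Q,R)$, triples $B_i=(C_i,D_i,E_i)\in\Lambda_{dc}$ and numbers $k_i>1$ such that
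\begin{equation}\label{e:TN}
B_1+\dots+B_N=0\qquad\text{and}\qquad A_i=W_1+B_1+\dots+B_{i-1}+k_iB_i\quad\text{for every } i\,.
\end{equation}
\end{Def}

We allow degenerate configurations, in which some of the $C_i$ vanish. The \emph{vertices} of the configuration are the points $W_i:=W_1+B_1+\dots+B_{i-1}$, for $1\le i\le N+1$. By \eqref{e:TN},
\begin{equation}\label{e:vertices}
W_i=A_i-k_iB_i\,,\qquad W_{i+1}=A_i-(k_i-1)B_i\,,\qquad W_{N+1}=W_1\,.
\end{equation}

Polyconvexity enters only through the following classical fact.

\begin{lemma}\label{l:rc}
A strictly polyconvex function is strictly rank-one convex.
\end{lemma}

\begin{proof}
Let $C=v\otimes\xi\neq0$, and expand a minor of $X+sC$ by multilinearity in its columns. Each term of degree at least two in $s$ has two parallel columns, and so vanishes. Hence $s\mapsto\Phi(X+sC)$ is affine. It is also injective, because the entries of $X+sC$ are among its components. Its composition with a strictly convex function is therefore strictly convex.
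\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

For a triple $(X,Y,Z)$, let $\sigma(X,Y,Z)$ be the largest real part of a complex eigenvalue of the $m\times m$ matrix $Z-X^TY$. Thus
\[
H(X,Y,Z)=f(X)+\sigma(X,Y,Z)\,.
\]

\subsection{Eigenvalues along the wave cone}

\begin{lemma}\label{l:spectrum}
Let $A=(X,Y,Z)$ satisfy $Z=X^TY-c\id$ for some $c\in\R$, and let $B=(C,D,E)\in\Lambda_{dc}$. Then there is a number $a\ge\langle Y,C\rangle$ such that
\[
\sigma(A-sB)=-c+as\qquad\text{for every } s\ge0\,.
\]
\end{lemma}

\begin{proof}
Setting $L:=C^TY+X^TD-E$, we have
\begin{equation}\label{e:expand}
(Z-sE)-(X-sC)^T(Y-sD)=-c\id+s\,\big(L-s\,C^TD\big)\,.
\end{equation}
Write $C=v\otimes\xi$, where $|\xi|=1$, $D\xi=0$ and $E\xi=0$. Since $C^T=\xi v^T$,
\[
L\xi=C^TY\xi=(v^TY\xi)\,\xi=\langle Y,C\rangle\,\xi\,.
\]
Moreover, the matrix $C^TD=\xi\,v^TD$ annihilates $\xi$ and has image in $\R\xi$. In a basis of $\R^m$ whose first vector is $\xi$, the maps $L$ and $C^TD$ therefore have the block forms
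\[
\begin{pmatrix}\langle Y,C\rangle&*\\0&L'\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}0&*\\0&0\end{pmatrix},
\]
where only the upper left entries are present if $m=1$. Hence, for every $s$, the matrix $L-sC^TD$ has the same eigenvalues as $L$, and $\langle Y,C\rangle$ is one of them. Let $a$ be the largest of their real parts. The conclusion follows from \eqref{e:expand}, because $s\ge0$.
\end{proof}

\subsection{Going around the polygon}\label{s:around}

By Lemma \ref{l:rc}, it suffices to treat a strictly rank-one convex $f$. Suppose that $A_1,\dots,A_N\in K_f$ induce a $T_N'$ configuration, with the notation of Section \ref{s:def}. We apply Lemma \ref{l:spectrum} to $A_i$ and $B_i$, with $c=f(X_i)$. It gives numbers $a_i\ge\langle Df(X_i),C_i\rangle$ such that
\[
h_i(s):=H(A_i-sB_i)=f(X_i-sC_i)-f(X_i)+a_is\qquad\text{for } s\ge0\,.
\]
The function $h_i$ is convex, it is strictly convex if $C_i\ne0$, and its right derivative at $0$ is
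\[
a_i-\langle Df(X_i),C_i\rangle\ge0\,.
\]
So $h_i$ is nondecreasing on $[0,\infty)$, and strictly increasing if $C_i\neq0$. Since $k_i>1$, \eqref{e:vertices} yields
\[
H(W_{i+1})=h_i(k_i-1)\le h_i(k_i)=H(W_i)\,,
\]
with strict inequality if $C_i\neq0$. As $W_{N+1}=W_1$, none of these $N$ inequalities can be strict. Therefore $C_1=\dots=C_N=0$, and \eqref{e:TN} gives $X_1=\dots=X_N$. A point of $K_f$ is determined by its first component, so $A_1=\dots=A_N$. This contradicts the assumption that the $A_i$ are distinct. \qed

\section{Graphs with multiplicity}\label{s:mult}

For graphs carrying a positive multiplicity, the inclusion set is
\[
\mathcal{C}_f:=\big\{(X,\beta Y,\beta Z):\ (X,Y,Z)\in K_f,\ \beta>0\big\}\,.
\]
The strictly polyconvex case of the next proposition is due to Hirsch and Tione \cite{HT}.

\begin{prop}
Let $f\in C^1(\R^{n\times m})$ be nonnegative and strictly rank-one convex. Then no subset of $\mathcal{C}_f$ induces a $T_N'$ configuration.
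\end{prop}

\begin{proof}
Suppose that $A_1,\dots,A_N\in\mathcal{C}_f$, with multiplicities $\beta_1,\dots,\beta_N$, induce one. After a cyclic relabelling, $\beta_1$ is the smallest multiplicity. Replacing $f$ with $\beta_1f$, we may assume $1=\beta_1\le\beta_i$. Then $A_1\in K_f$, so $H(W_1)\ge H(A_1)=0$ as in Section \ref{s:around}.

By Lemma \ref{l:spectrum} with $c=\beta_if(X_i)$,
\[
H(A_i-sB_i)=f(X_i-sC_i)-\beta_if(X_i)+a_is\qquad\text{for } s\ge0\,.
\]
This function of $s$ is convex, strictly so if $C_i\ne0$, and it is nonpositive at $s=0$. With $\theta_i:=1-1/k_i\in(0,1)$, it follows from \eqref{e:vertices} that $H(W_{i+1})\le\theta_iH(W_i)$, with strict inequality if $C_i\neq0$. If some $C_i$ were nonzero, we would get $H(W_1)<\theta_1\cdots\theta_NH(W_1)$, contradicting $H(W_1)\ge0$.

Thus $X_i=P$ for every $i$, and the distinct points $A_i$ lie on a line $\ell$ with direction
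\[
V:=\big(0,\ Df(P),\ P^TDf(P)-f(P)\id\big)\neq0\,.
\]
From $W_{i+1}=\theta_iW_i+(1-\theta_i)A_i$ we get $\dist(W_{i+1},\ell)=\theta_i\dist(W_i,\ell)$. Since $W_{N+1}=W_1$, all the vertices lie on $\ell$. The $B_i$ are then multiples of $V$, not all zero, and hence $V\in\Lambda_{dc}$. So the last two components of $V$ annihilate a common unit vector, which forces $f(P)=0$. But then $P$ minimizes $f$, so $Df(P)=0$ and $V=0$, a contradiction.
\end{proof}

\end{document}
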